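\documentclass[letterpaper]{article}
\usepackage[left=1.4in,right=1.4in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\BPP}{\mathrm{BP}}
\newcommand{\BP}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\En}{\mathrm{E}(n)}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
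\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{On Rognes' question in the algebraic $K$-theory of\\ Johnson--Wilson spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Antieau, Barthel, and Gepner that
$\K(\BP{n-1})\to\K(\BP{n})\to\K(\En)$ fails to be a fiber sequence for $n>1$,
before or after $p$-completion of the rings. The proof is a dimension count: a
fiber sequence would confine the trace of $\K_{2p-1}(\En)$ to a
finite-dimensional vector space, while the traces of units already span an
infinite-dimensional one.

\paragraph{Mathematics Subject Classification 2020.}
Primary: 19D55, 55P43. Secondary: 16E40, 19D10.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the failure of Quillen's localization sequence at
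chromatic heights greater than one. Fix a prime $p$. The rings involved are the
truncated Brown--Peterson spectra $\BP{n}$ and the Johnson--Wilson spectra
$\En$, with coefficients
\[
  \pi_*\BP{n}=\ZZ_{(p)}[v_1,\dots,v_n],\qquad
  \pi_*\En=\pi_*\BP{n}[v_n^{-1}],\qquad |v_i|=2p^i-2.
\]
Their connective $K$-theory spectra were expected to be related as follows;
see~\cite[0.1]{AR02}.

\begin{question}[Rognes]
Does the transfer identify $\K(\BP{n-1}_p)$ with the fiber, in connective
spectra, of $\K(\BP{n}_p)\to\K(\En_p)$?
\end{question}

The transfer is induced by restriction of scalars along
$\BP{n}_p\to\BP{n-1}_p$. Its composite with the map to $\K(\En_p)$ comes from
the zero functor and so is canonically null. A positive answer would express
the $K$-theory of a periodic ring in terms of the more accessible $K$-theory of
two connective ones. The answer is positive for $n=0$ by
Quillen~\cite{Quillen} and for $n=1$ by Blumberg and Mandell~\cite{BM}.
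Antieau, Barthel, and Gepner discovered that the pattern stops there.

\begin{theorem}[Antieau--Barthel--Gepner~\cite{ABG}]\label{thm:main}
Let $p$ be any prime and let $n>1$. None of
\begin{gather}
  \K(\BP{n-1})\to\K(\BP{n})\to\K(\En),\label{eq:local}\\
  \K(\BP{n-1}_p)\to\K(\BP{n}_p)\to\K(\En_p),\label{eq:complete}\\
  \K(\BP{n-1}_p)\to\K(\BP{n}_p)\to\K(\BP{n}_p[v_n^{-1}])\label{eq:mixed}
\end{gather}
is a fiber sequence of connective spectra.
\end{theorem}

In~\cite{ABG} the result is stated for~\eqref{eq:local}
and~\eqref{eq:complete}, and the proof is written out for~\eqref{eq:local}. We
list~\eqref{eq:mixed} separately because $\BP{n}_p[v_n^{-1}]$ is not
$p$-complete when $n>1$. One argument will handle all three.

The proof in~\cite{ABG}, which is the only earlier one we know, begins by
identifying the fiber of $\K(\BP{n})\to\K(\En)$ with the $K$-theory of an
endomorphism ring $\mathrm{A}\langle n-1\rangle$. It goes on to compute the
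homotopy ring of $\mathrm{A}\langle n-1\rangle$, to construct a rational
$\EE_\infty$-structure on it, to find its Hochschild homology by a
Hochschild--Kostant--Rosenberg theorem, and to express the traces of its units
as K\"ahler differentials.

We keep the idea of detecting units by a trace in characteristic zero, but we
take the units in $\En$ itself and only count dimensions. None of the steps
just listed is then needed. The count gives the following more precise
statement.

\begin{theorem}\label{thm:rank}
Let $n>1$, write $\K(S)\to\K(R)\to\K(E)$ for any of the
sequences~\eqref{eq:local}--\eqref{eq:mixed}, and let $C$ be the cofiber of
the transfer $\K(S)\to\K(R)$. The cokernel of $\pi_{2p-1}C\to\K_{2p-1}(E)$ has
infinite rank.
\end{theorem}

The argument runs as follows. Since $R$ and $S$ are connective and of finite
type, the traces of the classes coming from $\pi_{2p-1}C$ span a
finite-dimensional space. On the other hand, $\pi_0\En$ contains the element
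\[
  t=v_1^m v_n^{-1},\qquad m=\frac{p^n-1}{p-1},
\]
and each $v_1t^i$ defines a unit class $[v_1t^i]\in\K_{2p-1}(E)$. Setting $t$
equal to various integers shows that the traces of these classes are linearly
independent. For $n=1$ we have $t=1$, so there is no conflict with the theorem
of Blumberg and Mandell.

\begin{remark}
Two other ingredients have precedents. Traces of units of connective ring
spectra were studied by Schlichtkrull~\cite{Schlichtkrull} and, rationally, by
Ausoni and Rognes~\cite{AR12}; the comparison with $\Omega S^{2p-1}$ in
Lemma~\ref{lem:u} is the one made in~\cite[Section~2]{AR12}. The cofiber of
the transfer in Hochschild homology is familiar from the logarithmic theories
of Hesselholt--Madsen~\cite{HM} and Rognes--Sagave--Schlichtkrull~\cite{RSS},
although we use none of their results. What we add is the dimension count and
the specialization argument of Section~\ref{sec:special}.
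\end{remark}

\paragraph{Outline.}
Section~\ref{sec:trace} recalls the trace and proves two lemmas about it.
Section~\ref{sec:special} shows that the traces of the classes $[v_1t^i]$ are
independent. Both theorems are proved in Section~\ref{sec:rognes}, which ends
with a complement: the sequences~\eqref{eq:local} and~\eqref{eq:complete}
cannot be repaired by changing the transfer or the nullhomotopy.

\paragraph{Notation.}
We work in the $\infty$-categorical setting of~\cite{HA}. Rings and algebras
are $\EE_1$, and $\Perf(A)$ is the $\infty$-category of compact right
$A$-modules. Put $k=\QQ_p$ and $q=2p-2$. We write $k[u]$ for the free
$k$-algebra on a generator of degree $q$, and we set $L=k[u^{\pm1}]$.

For a spectrum $X$ with $p$-completion $X_p$, let $\wt X=X_p[1/p]$. This is an
exact, lax symmetric monoidal functor from spectra to $k$-modules, so it takes
rings to $k$-algebras and bimodules to bimodules. If every $\pi_jX$ is a
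finitely generated $\ZZ_{(p)}$-module, then $\pi_*\wt X=k\otimes\pi_*X$
by~\cite[Proposition~2.5]{Bousfield}.

\section{Units and their traces}\label{sec:trace}

This section collects what we need about Hochschild homology, which is taken
relative to $k$ unless we say otherwise.

\subsection{The Dennis trace}

Hochschild homology is a functor $\HH$ from small $k$-linear stable
$\infty$-categories to $k$-modules. By Morita invariance, its value on
$\Perf(A)$ is the realization $\HH(A)$ of the cyclic bar construction
$[s]\mapsto A^{\otimes_k(s+1)}$; see~\cite[Section~5.3]{Keller}. The
topological Dennis trace~\cite[Section~10]{BGT}, followed by the canonical map
$\THH\to\HH$, is a map of spectra
\[
  \tr\colon\K(\mathcal C)\to\HH(\mathcal C)
\]
which is natural for $k$-linear exact functors.

\begin{lemma}\label{lem:finite}
If $A$ is a connective $k$-algebra and every $\pi_jA$ is finite-dimensional,
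then every $\HH_j(A)$ is finite-dimensional.
\end{lemma}

\begin{proof}
The skeletal filtration gives a first quadrant spectral sequence converging to
$\HH_*(A)$ with $E^1_{s,r}=\pi_r(A^{\otimes_k(s+1)})$. Each of these terms is
finite-dimensional by the K\"unneth formula.
\end{proof}

\subsection{Unit classes}

For any ring $A$, connective or not, the automorphisms of the free module of
rank one give a natural map $\BGL_1(A)\to\Omega^\infty\K(A)$.

\begin{definition}
For $x\in\pi_qA$, the \emph{unit class} $[x]$ is the image of $x$ under
\[
  \pi_qA\cong\pi_q\GL_1(A)\cong\pi_{q+1}\BGL_1(A)\to\K_{q+1}(A).
\]
It is additive in $x$ and natural in $A$.
\end{definition}

We use one classical property of the trace, which goes back to
Waldhausen~\cite{W2} and is part of its construction. Let $G$ be a topological
group, let $k[G]=k\otimes\Sigma^\infty_+G$, and identify $\HH_*(k[G])$ with
the homology of the free loop space $\mathcal LBG$. For $j\geq1$ the composite
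\begin{equation}\label{eq:loops}
  \pi_jBG\to\pi_j\BGL_1(k[G])\to\K_j(k[G])
  \xrightarrow{\tr}\mathrm H_j(\mathcal LBG;k)
\end{equation}
is the Hurewicz map followed by the inclusion of the constant loops.
See~\cite[Section~5]{BHM} or~\cite[Section~7]{LM} for the statement over the
sphere, from which this one follows by extension of scalars.

\begin{lemma}\label{lem:u}
The class $\tr[u]\in\HH_{q+1}(L)$ is nonzero.
\end{lemma}

\begin{proof}
Take $G\simeq\Omega S^{q+1}$. The Pontryagin ring $\mathrm H_*(G;k)$ is
polynomial on the Hurewicz image of a generator of $\pi_qG$. Hence there is an
equivalence $k[G]\simeq k[u]$ under which $[u]$ is the image of a generator of
$\pi_{q+1}BG=\pi_{q+1}S^{q+1}$. By~\eqref{eq:loops}, its trace is the image of
the fundamental class under $S^{q+1}\to\mathcal LS^{q+1}$. Evaluation at a
point of the circle is a retraction of this map, so $\tr[u]\neq0$ in
$\HH_{q+1}(k[u])$.

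It remains to invert $u$. Both $A=k[u]$ and $A=L$ have the bimodule resolution
\[
  \Sigma^qA\otimes_kA\xrightarrow{u\otimes1-1\otimes u}A\otimes_kA\to A.
\]
As $q$ is even, this gives $\HH(A)\simeq A\oplus\Sigma^{q+1}A$, compatibly
with $k[u]\to L$. Thus $\HH_*(k[u])\to\HH_*(L)$ is injective.
\end{proof}

\section{Specializations of the Johnson--Wilson spectra}\label{sec:special}

From now on $n>1$. We give $\BPP$ the $\EE_4$-structure of Basterra and
Mandell~\cite{BaM}, of which only the underlying $\EE_2$-structure will matter.
As in~\cite{ABG}, we fix arbitrary ring structures and ring maps
\[
  \BPP\to\BP{n},\qquad \BP{n-1}\leftarrow\BP{n}\to\En
\]
inducing the usual quotient and localization maps on homotopy.

\begin{proposition}\label{prop:special}
For each integer $a$ prime to $p$, there is a map of $k$-algebras
$\phi_a\colon\wt{\En}\to L$ with $\phi_a(v_1)=u$ and $\phi_a(t)=a$.
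\end{proposition}

\begin{proof}
Since $\BPP$ is an $\EE_2$-ring, multiplication by $x\in\pi_d\BPP$ is a map
$\Sigma^d\BPP\to\BPP$ of bimodules. The cofiber of $x$ acting on a
$(\BPP,\En)$-bimodule is therefore again such a bimodule. Starting with $\En$,
take successively the cofibers of
\[
  v_2,\ \dots,\ v_{n-1},\ v_1^m-av_n,
\]
where only the last element occurs if $n=2$. This gives a map of bimodules
$\rho\colon\En\to M$. The sequence is regular in $\pi_*\En$, so on homotopy
$\rho$ is the quotient map
\[
  \pi_*\En\to\ZZ_{(p)}[v_1,v_n^{\pm1}]/(v_1^m-av_n)=\ZZ_{(p)}[v_1^{\pm1}],
\]
which sends $t$ to $a$. Thus $\wt M$ is a $(\wt{\BPP},\wt{\En})$-bimodule in
$k$-modules, with $\pi_*\wt M=k[v_1^{\pm1}]$.

Restrict the left action along the map $k[u]\to\wt{\BPP}$ that takes the free
generator $u$ to $v_1$. Left $L$-modules form the full subcategory of left
$k[u]$-modules on which $u$ acts invertibly. So $\wt M$ is a left $L$-module,
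and it is free on $\rho(1)$. The right action of $\wt{\En}$ is now a map of
$k$-algebras
\[
  \phi_a\colon\wt{\En}\to\End_{k[u]}(\wt M)^{\mathrm{op}}
  \simeq\End_L(L)^{\mathrm{op}}\simeq L.
\]
For $y\in\pi_*\En$ we have $\phi_a(y)\cdot\rho(1)=\rho(1)\cdot y=\rho(y)$,
which gives the stated values.
\end{proof}

\begin{corollary}\label{cor:independent}
The classes $\tr[v_1t^i]\in\HH_{q+1}(\wt{\En})$, for $i\geq0$, are linearly
independent over $k$.
\end{corollary}

\begin{proof}
Suppose that $\sum_ic_i\tr[v_1t^i]=0$ is a finite relation with $c_i\in k$.
Applying $\phi_a$ gives
\[
  0=\sum_ic_i\tr[a^iu]=\Big(\sum_ic_ia^i\Big)\tr[u].
\]
By Lemma~\ref{lem:u}, the polynomial $\sum_ic_iX^i$ vanishes at every integer
prime to $p$. Hence it is zero.
\end{proof}

\section{The question of Rognes}\label{sec:rognes}

Let $S\leftarrow R\to E$ be the diagram of rings underlying any one
of~\eqref{eq:local}--\eqref{eq:mixed}. The three diagrams have the same
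$p$-completion, so in every case
\[
  \pi_*\wt S=k[v_1,\dots,v_{n-1}],\qquad
  \pi_*\wt R=k[v_1,\dots,v_n],\qquad
  \wt E\simeq\wt{\En}.
\]
Homotopy groups show that the right $R$-module $S$ is the cofiber of $v_n$ on
$R$, and that $\wt S$ is the cofiber of $v_n$ on $\wt R$.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
In the diagram
\[
\xymatrix{
  \Perf(S)\ar[r]\ar[d] & \Perf(R)\ar[r]\ar[d] & \Perf(E)\ar[d]\\
  \Perf(\wt S)\ar[r] & \Perf(\wt R)\ar[r] & \Perf(\wt E)
}
\]
the two left horizontal functors are restrictions of scalars and the others
are extensions of scalars. The left square commutes because the natural map
$N\otimes_R\wt R\to N\otimes_S\wt S$ is an equivalence for $N=S$, and hence
for every $N\in\Perf(S)$. Both rows compose to zero, as $v_n$ is invertible in
$E$ and $\wt E$. The two nullhomotopies are compatible, since the space of
zero functors between two stable $\infty$-categories is contractible.

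The lower row is $k$-linear. Let $D$ be the cofiber of the map
$\HH(\wt S)\to\HH(\wt R)$ that it induces. Naturality of the trace gives a
commutative square
\[
\xymatrix{
  C\ar[r]\ar[d] & \K(E)\ar[d]\\
  D\ar[r] & \HH(\wt E)
}
\]
whose lower map is $k$-linear. By Lemma~\ref{lem:finite}, $\pi_{q+1}D$ is
finite-dimensional, and so is its image $V\subseteq\HH_{q+1}(\wt E)$. The
square induces a homomorphism
\[
  \mathrm{coker}\big(\pi_{q+1}C\to\K_{q+1}(E)\big)\to\HH_{q+1}(\wt E)/V.
\]
By Corollary~\ref{cor:independent}, the images of the classes
$[v_1t^i]\in\K_{q+1}(E)$ span an infinite-dimensional subspace of the target.
The source therefore has infinite rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\K(S)\to\K(R)\to\K(E)$ were a fiber sequence of connective spectra, the
five lemma would make $\pi_jC\to\K_j(E)$ an isomorphism for all $j\geq1$.
Theorem~\ref{thm:rank} shows that it is not surjective for $j=2p-1$.
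\end{proof}

\begin{remark}
The result for~\eqref{eq:local} is also phrased in~\cite{ABG} as saying that
$\K(S)\to\K(\mathrm A\langle n-1\rangle)$ is not an equivalence. Here
$\Perf(\mathrm A\langle n-1\rangle)$ is the thick subcategory of $\Perf(R)$
generated by $S$. The two statements are equivalent. Indeed, the mapping
spectrum from $S$ to an $R$-module $N$ vanishes exactly when $v_n$ acts
invertibly on $N$, that is, when $N$ is an $E$-module. So $\Perf(E)$ is the
idempotent completion of the quotient of $\Perf(R)$ by this thick
subcategory~\cite[Theorem~2.1]{Neeman}. Nonconnective $K$-theory takes such
quotients to cofibers~\cite[Section~9]{BGT}, and hence
$\K(\mathrm A\langle n-1\rangle)$ is the connective fiber of
$\K(R)\to\K(E)$.
\end{remark}

We close with a complement that was not used above. In a fiber sequence
$\K(S)\to\K(R)\to\K(E)$, with any first map and any nullhomotopy, the cokernel
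of $\K_j(R)\to\K_j(E)$ would embed in $\K_{j-1}(S)$ for $j\geq1$. Even this
fails for~\eqref{eq:local} and~\eqref{eq:complete}, and in the second case it
fails already for $j=1$.

\begin{proposition}
Let $n>1$.
\begin{enumerate}
\item[\rm(a)] The cokernel of $\K_{2p-1}(\BP{n})\to\K_{2p-1}(\En)$ has
infinite rank, whereas $\K_{2p-2}(\BP{n-1})$ is a torsion group.
\item[\rm(b)] The cokernel of $\K_1(\BP{n}_p)\to\K_1(\En_p)$ has infinite
rank, whereas $\K_0(\BP{n-1}_p)\cong\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r\geq1$, an $r$-connected map of connective rings induces isomorphisms on
$\K_j$ for $j\leq r$~\cite[Section~1]{W1}. In degrees $j\leq q$, the
$K$-groups of the connective rings in the statement are therefore those of
$\ZZ_{(p)}$ in~(a) and those of $\ZZ_p$ in~(b).

(a) The first claim follows from Theorem~\ref{thm:rank}. Since $q$ is even and
positive, Quillen's localization sequence and the vanishing of
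$\K_q(\mathbb F_p)$ embed $\K_q(\ZZ_{(p)})$ in $\K_q(\QQ)$, which is torsion
by Borel's theorem; see~\cite[Chapters~IV and~V]{Weibel}.

(b) We have $\K_0(\BP{n-1}_p)=\ZZ$ and $\K_1(\BP{n}_p)=\ZZ_p^\times$. As
$\phi_1$ and $\phi_{-1}$ are maps of $k$-algebras, the difference
\[
  (\phi_{-1})_*-(\phi_1)_*\colon\K_1(\En_p)\to\K_1(L)
\]
vanishes on the image of $\ZZ_p^\times$. For $c\in\ZZ_p$, the element
$1+pc(1-t)$ is a unit of the $p$-complete ring $\pi_0\En_p$, and the
difference sends its class to that of $1+2pc$. So it suffices to show that the
image of $1+2p\ZZ_p$ in $\K_1(L)$ has infinite rank.

For this we use the trace relative to $\QQ$, which sends $w\in k^\times$ to
$dw/w\in\Omega^1_{k/\QQ}=\HH_1(k/\QQ)$. This group injects into
$\HH_1(L/\QQ)$ by the K\"unneth formula for
$L=k\otimes_\QQ\QQ[u^{\pm1}]$. The uncountable set $1+2p\ZZ_p$ contains an
infinite family that is algebraically independent over $\QQ$, and the forms
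$dw/w$ for $w$ in such a family are linearly independent.
\end{proof}

\end{document}
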